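\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RRG}{\mathrm{RRG}}
\newcommand{\GOE}{\mathrm{GOE}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A short proof of bulk universality for random regular graphs}
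\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Huang, Knowles, and Yau proved that the uniform random $d$-regular graph on $N$ vertices, with $N^\alpha\le d\le N^{2/3-\alpha}$, has the bulk gap distributions and locally averaged correlation functions of the Gaussian Orthogonal Ensemble. We give a short proof of both statements from the local semicircle law and the Landon--Yau theorem. Its only combinatorial step is the rotation of a hexagon whose sides alternate between edges and non-edges.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

On the scale of their mean spacing, the bulk eigenvalues of many real symmetric random matrices behave like those of the Gaussian Orthogonal Ensemble (GOE). This is known for Wigner matrices \cite{ESY,TV,EYY,EY} and for Erd\H{o}s--R\'enyi graphs of polynomially growing mean degree \cite{EKYY,HLY}, by arguments that use the independence of the entries. In a random regular graph the degree constraints tie the entries together. Bulk universality for this model was first proved by Bauerschmidt, Huang, Knowles, and Yau \cite{BHKY}.

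Their proof starts from two earlier theorems: the local semicircle law for random regular graphs \cite{BKY}, and the theorem of Landon and Yau \cite{LY} on matrices with a small Gaussian component. The work in \cite{BHKY} lies in showing that such a component can be added to the adjacency matrix without changing its local statistics. We start from the same two theorems, which we do not reprove, and reduce this step to three elementary lemmas. No result of \cite{BHKY} is used.

\subsection{Main results}

Let $A$ be the adjacency matrix of a uniformly chosen simple $d$-regular graph on $\{1,\dots,N\}$, where $Nd$ is even. Put $M=N-1$ and $\be=N^{-1/2}(1,\dots,1)^*$. Under $\E_\RRG$, let $\lambda_1\ge\dots\ge\lambda_M$ be the eigenvalues of $(d-1)^{-1/2}A$ on $\be^\perp$. Under $\E_\GOE$, let them be the eigenvalues of an $M\times M$ GOE matrix with off-diagonal variance $1/N$. The semicircle density and its quantiles are given by
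\[
\varrho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}\,,\qquad \int_{\gamma_i}^2\varrho(x)\,\dd x=\frac iN\,.
\]
We prove the following two theorems, which are the main results of \cite{BHKY}.

\begin{theorem}\label{thm:gap}
Let $\alpha,\kappa>0$, $n\ge1$, and $\phi\in C_c^\infty(\R^n)$ be fixed, and let $N^\alpha\le d\le N^{2/3-\alpha}$. Then, uniformly in $\kappa N\le i\le(1-\kappa)N$,
\[
(\E_\RRG-\E_\GOE)\,\phi\bigl(N\varrho(\gamma_i)(\lambda_i-\lambda_{i+1}),\dots,N\varrho(\gamma_i)(\lambda_i-\lambda_{i+n})\bigr)=o(1)\,.
\]
\end{theorem}

Let $p^{(n)}_\RRG$ and $p^{(n)}_\GOE$ be the $n$-point marginals of the symmetrized laws of $(\lambda_1,\dots,\lambda_M)$.

\begin{theorem}\label{thm:corr}
Let $\alpha>0$, $\omega\in(0,1)$, $E\in(-2,2)$, $n\ge1$, and $\phi\in C_c^\infty(\R^n)$ be fixed, and let $N^\alpha\le d\le N^{2/3-\alpha}$. Then, with $b=N^{-1+\omega}$,
\begin{equation}\label{e:corr}
\frac1{2b}\int_{E-b}^{E+b}\dd E'\int_{\R^n}\phi(u)\,N^n\bigl(p^{(n)}_\RRG-p^{(n)}_\GOE\bigr)\Bigl(E'+\frac{\dd u_1}{N\varrho(E)},\dots,E'+\frac{\dd u_n}{N\varrho(E)}\Bigr)=o(1)\,.
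\end{equation}
\end{theorem}

Like \cite{BHKY}, we follow the three-step strategy of Erd\H{o}s, Schlein, Yau, and their collaborators \cite{ESY,EYY}. We also keep the idea, due to \cite{BY} for independent entries and to \cite{BHKY} for regular graphs, that the matrix is almost stationary under an Ornstein--Uhlenbeck flow. The three lemmas are the following.

\begin{enumerate}
\item \emph{A hexagon switching} (Lemma~\ref{lem:hex}). In \cite{BHKY}, the generator of the flow is compared with that of a jump process which switches two edges. The edge weights of that process then have to be replaced by their means, using moment estimates and pairs of simultaneous switchings. We switch three edges, once. The third edge makes every mixed second derivative average to exactly zero, and what is left is the generator of the flow.

\item \emph{A Neumann series} (Lemma~\ref{lem:stab}). The a priori bounds along the flow are obtained in \cite{BHKY} from the eigenvector moment flow of \cite{BY} and a local law for the deformed GOE. We observe that the Gaussian component and the switching are both small relative to $|H-z|$, where $H$ is the rescaled adjacency matrix. The local law at time zero therefore suffices.

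\item \emph{Smoothed eigenvalues} (Lemma~\ref{lem:smooth}). In \cite{BHKY}, the gaps require a level repulsion estimate for the graph, adapted from \cite{HLY}, and the correlation functions require a separate comparison theorem from \cite{EYY}. We replace the eigenvalues by the quantiles of the Poisson-smoothed spectral measure. These are smooth functions of the matrix, and one comparison gives both theorems.
\end{enumerate}

\subsection{Further related results}

Bourgade and Huang \cite{BH} proved that the $\mathrm{Sine}_1$ process is characterized by its loop equations. They deduced the convergence of the eigenvalue point process at a fixed energy for $(\log N)^{24}\ll d\le N^{1/2}$. That deduction is short and avoids Dyson Brownian motion, but it rests on their characterization theorem, and its conclusion covers neither gaps with a fixed index nor degrees above $N^{1/2}$. For fixed $d\ge3$, convergence of the point process is proved in the preprints \cite{OAI,HHW}, and He, Huang, and Wang \cite{HHW} also treat gaps and correlation functions. Our argument does not reach these small degrees.

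Our tools have the following precedents. Switchings of three edges go back to McKay and Wormald \cite{MW} and are used in \cite{BKY}. Discrete integration by parts through switchings was developed in \cite{BHKY2,He} for the study of the spectral edge. The factorization of the resolvent in Section~\ref{sec:stab} is standard in the perturbation theory of quadratic forms \cite[Chapter~VI]{Kato}. The use of regularized eigenvalues in comparison arguments is due to Landon, Lopatto, and Marcinek \cite{LLM}, building on \cite{KY}. They construct them for generalized Wigner matrices with the Helffer--Sj\"ostrand formula. We instead invert the smoothed counting function used in \cite{EYY2,KY}.

\paragraph{Notation.}
Throughout, $N$ is large and $N^\alpha\le d\le N^{2/3-\alpha}$. The constants $c,C>0$ may depend on all fixed parameters. An event has \emph{high probability} if its complement has probability $O(N^{-D})$ for every fixed $D$. We write $\be_i$ for the standard basis vectors of $\R^N$, $\|\cdot\|$ for the Euclidean and operator norms, and $\sum^{\ne}$ for the sum over distinct $k_1,\dots,k_n\in\{1,\dots,M\}$.

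\section{Strategy of proof}

\subsection{The Gaussian interpolation}

Let $\cM$ be the space of real symmetric $N\times N$ matrices $X$ with $X\be=0$. We regard them as operators on $\be^\perp$, with eigenvalues $\lambda_1(X)\ge\dots\ge\lambda_M(X)$ and orthonormal eigenvectors $\bv_k\in\be^\perp$. For $\im z>0$ we set
\[
G(X;z)=\sum_{k=1}^M\frac{\bv_k\bv_k^*}{\lambda_k-z}\,,\qquad
|G(X;z)|=\sum_{k=1}^M\frac{\bv_k\bv_k^*}{|\lambda_k-z|}\,,\qquad
s(X;z)=\frac1M\tr G(X;z)\,.
\]
Matrix entries always refer to the standard basis of $\R^N$. With $P=I-\be\be^*$ and $q=\sqrt{d-1}$, we define the following elements of $\cM$:
\[
H=\frac1qPAP\,,\qquad
\Delta_{ij}=P(\be_i\be_j^*+\be_j\be_i^*)P\,,\qquad
W=\frac1{\sqrt{2N}}\sum_{i,j=1}^Ng_{ij}\Delta_{ij}\,.
\]
Here the $g_{ij}$ are standard Gaussians, independent of each other and of $A$. On $\be^\perp$, the matrices $H$ and $W$ are the two ensembles of Theorems~\ref{thm:gap}--\ref{thm:corr}. Since $P\be=0$,
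\begin{equation}\label{e:sums}
\sum_i\Delta_{ij}=\sum_j\Delta_{ij}=0\,,\qquad \sum_{i,j}A_{ij}\Delta_{ij}=2qH\,.
\end{equation}
For a fixed $\eps\in(0,1/4)$, to be chosen later, we put
\[
T=N^{-1+\eps}\,,\qquad \ell=N^{-1+\eps/2}\,,\qquad b_0=M^{-1+\eps/7}\,,
\]
and interpolate by
\[
H_t=\sqrt{1-t}\,H+\sqrt t\,W\qquad(0\le t\le T)\,.
\]

\subsection{Quoted results}

Let $m(z)=\int\varrho(x)(x-z)^{-1}\dd x$. This function satisfies $|m|\le1$, extends continuously to the closed upper half-plane, and vanishes at infinity.

\begin{theorem}[Local semicircle law \cite{BKY}]\label{thm:BKY}
There are $c>0$ and a set $\Omega$ of graphs, of high probability, on which $|G_{ii}(H;z)-m(z)|\le N^{-c}$ for all $i$ and all $z$ with $\im z\ge\ell$.
\end{theorem}

This is the diagonal part of \cite[Theorem~1.1]{BKY}, with the parameter $\xi$ there equal to $(\log N)^2$. The resolvent there includes the direction $\be$, which changes each entry by at most $1/(N\ell)$. As $G(aH;z)=a^{-1}G(H;z/a)$ for $a>0$, it follows that
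\begin{equation}\label{e:ll}
G_{ii}(\sqrt{1-t}\,H;z)=m(z)+o(1)\qquad\text{uniformly in $A\in\Omega$, $i$, $t\le T$, and $\im z\ge\ell$.}
\end{equation}

For $\phi\in C_c^\infty(\R^n)$, let $S(\phi)$ be the integral of $\phi$ against the $n$-point function of the $\mathrm{Sine}_1$ process of unit intensity. The classical asymptotics of the GOE correlation functions (see \cite{Mehta}) are locally uniform in the bulk, so that
\begin{equation}\label{e:GOE}
\E_\GOE\sum\nolimits^{\ne}\phi\Bigl(\bigl(N\varrho(E)(\lambda_{k_j}-E_N)\bigr)_{j=1}^n\Bigr)\longrightarrow S(\phi)\qquad\text{if }E_N\to E\in(-2,2)\,.
\end{equation}
To absorb small changes of scale, note that for each $\phi$ there is a nonnegative $\psi\in C_c^\infty(\R^n)$ with
\begin{equation}\label{e:dil}
|\phi(ru)-\phi(u)|\le|r-1|\,\psi(u)\qquad(u\in\R^n,\ 1/2\le r\le2)\,.
\end{equation}

Finally, let $V\in\cM$ be deterministic and put $\tau=TM/N$. The equation
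\begin{equation}\label{e:fc}
\hat m(z)=s\bigl(V;z+\tau\hat m(z)\bigr)\,,\qquad\im\hat m(z)>0\,,
\end{equation}
has a unique solution, which is the Stieltjes transform of a continuous probability density $\hat\varrho$ \cite{Biane}. Define $\hat\gamma_i$ by $\int_{\hat\gamma_i}^\infty\hat\varrho=i/M$, and write $\mu_k=\lambda_k(V+\sqrt T\,W)$.

\begin{theorem}[Landon and Yau \cite{LY}]\label{thm:LY}
Let $V\in\cM$ and $E_0\in[-2,2]$ be deterministic, possibly depending on $N$. Suppose that $\|V\|\le N$ and
\begin{equation}\label{e:reg}
c\le\im s(V;z)\le C\qquad\text{for }|\re z-E_0|\le c\,,\quad\ell\le\im z\le10\,.
\end{equation}
Then the following hold for every fixed $\phi\in C_c^\infty(\R^n)$.
\begin{enumerate}
\item[(i)] If $\kappa N\le i\le(1-\kappa)N$ and $E_0=\hat\gamma_i$, then
\[
\E\,\phi\Bigl(\bigl(M\hat\varrho(E_0)(\mu_i-\mu_{i+j})\bigr)_{j=1}^n\Bigr)
=\E_\GOE\,\phi\Bigl(\bigl(N\varrho(\gamma_i)(\lambda_i-\lambda_{i+j})\bigr)_{j=1}^n\Bigr)+o(1)\,.
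\]
\item[(ii)] We have
\[
\frac1{2b_0}\int_{E_0-b_0}^{E_0+b_0}\E\sum\nolimits^{\ne}\phi\Bigl(\bigl(M\hat\varrho(E_0)(\mu_{k_j}-E')\bigr)_{j=1}^n\Bigr)\,\dd E'=S(\phi)+o(1)\,.
\]
\end{enumerate}
\end{theorem}

These are \cite[Theorems~2.5 and~2.4]{LY} in dimension $M$, with the parameters $(\ell,G,T,\eps)$ there equal to $(\ell,N^{-\eps},\tau,\eps/3)$. Rotating, reflecting, and shifting $V$ brings us to the setting of \cite{LY}, with $V$ diagonal, the eigenvalues increasing, and $E_0=0$. In (i), the scale on the GOE side differs from theirs by a factor $1+O(1/N)$, which is immaterial by \eqref{e:dil}. In (ii), we have replaced the GOE term by its limit.

\subsection{Outline of the proof of Theorems~\ref{thm:gap}--\ref{thm:corr}}

Write $x(X)=(N\lambda_k(X))_{k=1}^M$ for the eigenvalues in microscopic units. For $x\in\R^M$, let $\nu(x)$ be the largest number of coordinates of $x$ in a closed interval of length one.

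\begin{definition}\label{def:obs}
An \emph{observable of order $n$} is a smooth function $\Phi:\R^M\to\R$ such that
\[
\sum_{|\beta|\le3}|\partial^\beta\Phi(x)|\le C\nu(x)^n\qquad(x\in\R^M)\,,
\]
with $C$ independent of $N$. The sum runs over multi-indices, including $\beta=0$.
\end{definition}

The two examples we need are
\[
\Phi^{\rm gap}_i(x)=\phi\Bigl(\bigl(\varrho(\gamma_i)(x_i-x_{i+j})\bigr)_{j=1}^n\Bigr)\,,\qquad
\Phi^{\rm cor}_{E'}(x)=\sum\nolimits^{\ne}\phi\Bigl(\bigl(\varrho(E)(x_{k_j}-NE')\bigr)_{j=1}^n\Bigr)\,.
\]
Both have order $n$, uniformly in $i$ and $E'$. For the second, note that at any $x$ at most $C\nu(x)^n$ terms have their argument in the support of $\phi$.

\begin{proposition}\label{prop:comp}
Let $\Phi$ be an observable of order $n$, and let $\eps$ be small enough in terms of $\alpha$ and $n$. Then
\[
\E\,\Phi(x(H))=\E\,\Phi(x(H_T))+O(N^{-\eps})\,,\qquad \E\,|\Phi(x(H))|=O(N^{3n\eps})\,.
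\]
The implicit constants depend on $\Phi$ only through $n$ and the constant in Definition~\ref{def:obs}.
\end{proposition}

\begin{proposition}\label{prop:univ}
In the setting of Theorems~\ref{thm:gap}--\ref{thm:corr}, uniformly in $\kappa N\le i\le(1-\kappa)N$ and $|E_0-E|\le b$,
\begin{align}
\E\,\Phi^{\rm gap}_i(x(H_T))&=\E\,\Phi^{\rm gap}_i(x(W))+o(1)\,,\label{e:u1}\\
\frac1{2b_0}\int_{E_0-b_0}^{E_0+b_0}\E\,\Phi^{\rm cor}_{E'}(x(H_T))\,\dd E'&=S(\phi)+o(1)\,.\label{e:u2}
\end{align}
\end{proposition}

Both propositions are proved in Section~\ref{sec:pf}. The first is the main point, and the second amounts to checking that Theorem~\ref{thm:LY} applies.

\begin{proof}[Proof of Theorems~\ref{thm:gap}--\ref{thm:corr}]
Theorem~\ref{thm:gap} follows from Proposition~\ref{prop:comp} and \eqref{e:u1}.

For Theorem~\ref{thm:corr}, we also require $(3n+1)\eps<\omega$. Up to the factor $N^n(M-n)!/M!=1+o(1)$, the inner integral in \eqref{e:corr} is $\E\,\Phi^{\rm cor}_{E'}(x(H))-\E\,\Phi^{\rm cor}_{E'}(x(W))$. The average of the second term tends to $S(\phi)$ by \eqref{e:GOE}. For the first term, cut $[E-b,E+b]$ into intervals of length $2b_0$ and one shorter remainder. By Proposition~\ref{prop:comp} and \eqref{e:u2}, the average over each full interval is $S(\phi)+o(1)$, uniformly. The remainder contributes $O(N^{3n\eps}b_0/b)=o(1)$.
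\end{proof}

\section{Hexagon switchings and short-time comparison}\label{sec:hex}

For a function $F$ on $\cM$, let $\partial_YF$ be its derivative in the direction $Y$, and put $\partial_{ij}=\partial_{\Delta_{ij}}$. Let $\cB$ be the set of matrices $\sum_{i,j}\theta_{ij}\Delta_{ij}$ with real coefficients satisfying $\sum_{i,j}|\theta_{ij}|\le6/q$. We set
\[
\cD F(X)=\max_{1\le k\le3}\ \max_{i_1,j_1,\dots,i_k,j_k}\bigl|\partial_{i_1j_1}\cdots\partial_{i_kj_k}F(X)\bigr|\,,\qquad
\cD^*F(X)=\sup_{Y\in\cB}\cD F(X+Y)\,.
\]

\begin{proposition}\label{prop:flow}
If $F\in C^3(\cM)$ and $\cD F$ is bounded, then
\[
|\E F(H_T)-\E F(H)|\le CN^{1-\alpha/2}\int_0^T\E\,\cD^*F(H_t)\,\dd t\,.
\]
\end{proposition}

We deduce this from an approximate integration by parts formula for the graph. It is stated in terms of the Ornstein--Uhlenbeck generator
\[
Lf(X)=\frac1{4N}\sum_{i,j}\partial_{ij}^2f(X)-\frac12\partial_Xf(X)\,.
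\]

\begin{lemma}\label{lem:hex}
For every $f\in C^3(\cM)$ we have $|\E\,Lf(H)|\le C\,(Nd^{-1/2}+d^{3/2})\,\E\,\cD^*f(H)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Let $f_t(X)=F(\sqrt{1-t}\,X+\sqrt t\,W)$. For $t>0$, Gaussian integration by parts in the $g_{ij}$ gives
\[
\frac{\dd}{\dd t}\E F(H_t)=\frac1{4N}\sum_{i,j}\E\,\partial_{ij}^2F(H_t)-\frac{\E\,\partial_HF(H_t)}{2\sqrt{1-t}}=\frac{\E\,Lf_t(H)}{1-t}\,.
\]
Apply Lemma~\ref{lem:hex} conditionally on $W$ and integrate over $t$. The claim follows because $\cD^*f_t(H)\le\cD^*F(H_t)$ and $Nd^{-1/2}+d^{3/2}\le2N^{1-\alpha/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hex}]
Put $K=\E\,\cD^*f(H)$. Given $A$, choose three directed edges $a_1a_2$, $a_3a_4$, $a_5a_6$ independently and uniformly. Every $d$-regular graph has $Nd$ directed edges, so all admissible tuples $(A;a_1,\dots,a_6)$ are equally likely. Given $A$, each $a_r$ is a uniform vertex. We read $r$ modulo $6$ and abbreviate $\partial_r=\partial_{a_ra_{r+1}}$.

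Let $\Xi$ be the event that the six vertices are distinct and that $a_2a_3$, $a_4a_5$, $a_6a_1$ are not edges. Two independent uniform vertices are equal or adjacent with probability $(d+1)/N$. Hence $\P(\Xi^c\mid A)\le Cd/N$ for every $A$.

On $\Xi$, the sides of the hexagon $a_1\cdots a_6$ alternate between edges and non-edges. Exchanging the two kinds gives another simple $d$-regular graph $A'$, and changes $H$ to $H+Y$, where
\[
Y=\frac1q\sum_{r=1}^6(-1)^r\Delta_{a_ra_{r+1}}\in\cB\,.
\]
The rotation $(A;a_1,\dots,a_6)\mapsto(A';a_2,\dots,a_6,a_1)$ maps $\Xi$ to itself, and its sixth power is the identity. It is thus a bijection of $\Xi$, so that
\[
\E\bigl[\mathbf 1_\Xi\,\partial_1f(H)\bigr]=\E\bigl[\mathbf 1_\Xi\,\partial_2f(H+Y)\bigr]\,.
\]
Removing the two indicators costs $O(Kd/N)$. Taylor's formula then gives
\begin{equation}\label{e:taylor}
\E\,\partial_1f(H)=\E\,\partial_2f(H)+\frac1q\sum_{r=1}^6(-1)^r\,\E\,\partial_r\partial_2f(H)+O\Bigl(\frac Kd+\frac{Kd}N\Bigr)\,.
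\end{equation}

We evaluate each term conditionally on $A$. By \eqref{e:sums}, the direction $\Delta_{a_2a_3}$ of $\partial_2$ averages to zero over $a_2$ alone, and also over $a_3$ alone. The vertex $a_2$ is independent of $(a_3,a_4,a_5,a_6)$, so $\E\,\partial_2f(H)$ and the terms $r=3,4,5$ vanish. The vertex $a_3$ is independent of $(a_5,a_6,a_1,a_2)$, so the terms $r=6,1$ vanish. Only $r=2$ remains. Using the second identity of \eqref{e:sums} on the left of \eqref{e:taylor}, we obtain
\[
\frac{2q}{Nd}\,\E\,\partial_Hf(H)=\frac1{qN^2}\sum_{i,j}\E\,\partial_{ij}^2f(H)+O\Bigl(\frac Kd+\frac{Kd}N\Bigr)\,.
\]
The left side equals $\E\,\partial_1f(H)=O(K)$, so we may multiply it by $d/q^2=1+O(1/d)$ within the stated error. Multiplying the resulting identity by $Nq/4$ proves the lemma.
\end{proof}

\section{Stability of the Green's function}\label{sec:stab}

All derivatives will be bounded in terms of a single quantity. For $X\in\cM$ and $\eta>0$, let
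\[
\Gamma_\eta(X)=\sup_{E\in\R}\max_i\ \be_i^*\,|G(X;E+\ii\eta)|\,\be_i\,,\qquad\Gamma=\Gamma_{1/N}\,.
\]
The spectral decomposition and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:basic}
|G_{ij}(X;E+\ii\eta)|\le\Gamma_\eta(X)\le\frac1\eta\,,\qquad
\Gamma_{\eta'}(X)\le\frac\eta{\eta'}\,\Gamma_\eta(X)\quad(\eta'\le\eta)\,.
\end{equation}
Conversely, for $1/N\le\eta\le1$,
\begin{equation}\label{e:log}
\Gamma_\eta(X)\le1+C\log N\,\sup_{E\in\eta\Z}\max_i\,\im G_{ii}(X;E+\ii\eta)\,.
\end{equation}
Indeed, the measure $\sum_k(\be_i^*\bv_k)^2\delta_{\lambda_k}$ has total mass at most one, and it gives mass at most $2\eta\im G_{ii}(X;E+\ii\eta)$ to $[E,E+\eta]$. Integrate $|\lambda-z|^{-1}$ against it, where $\im z=\eta$. The grid intervals within distance one of $\re z$ contribute a harmonic sum, and the rest contributes at most one.

\begin{lemma}\label{lem:stab}
For each $t\in[0,T]$ we have $\sup_{Y\in\cB}\Gamma(H_t+Y)\le N^{3\eps}$ with high probability. The bound on the probability is uniform in $t$.
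\end{lemma}

\begin{proof}
Condition on a graph in $\Omega$, and put $V=\sqrt{1-t}\,H$ and $\eta=N^{-1+2\eps}$. By \eqref{e:ll} and \eqref{e:log}, $\Gamma_\eta(V)\le C\log N$. Fix $z=E+\ii\eta$ and let $B=|G(V;z)|^{1/2}$. Then
\[
\|B\be_i\|^2\le C\log N\,,\qquad\tr B^2\le CN\log N\,,\qquad\|B^2\|\le1/\eta\,.
\]

We claim that both perturbations of $V$ are small when multiplied by $B$ on each side. Since $\|B\Delta_{ij}B\|\le2\|B\be_i\|\|B\be_j\|$, we have $\|BYB\|\le Cq^{-1}\log N\le1/4$ for all $Y\in\cB$. Next, $Z=\sqrt t\,BWB$ is a sum of fixed symmetric matrices with independent standard Gaussian coefficients. Every such sum satisfies $\P(\|Z\|>u)\le2N\exp(-u^2/(2\|\E Z^2\|))$; see \cite[Theorem~4.1]{Tropp}. Here
\[
\|\E Z^2\|=\frac tN\bigl\|B^4+B^2\tr B^2\bigr\|\le\frac{Ct\log N}\eta\le CN^{-\eps}\log N\,,
\]
so $\|Z\|\le1/4$ with high probability.

On $\be^\perp$, the operator $U=B(V-z)B$ is unitary, and
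\[
G(H_t+Y;z)=B\,(U+Z+BYB)^{-1}B\,.
\]
If $\|Z\|\le1/4$, the Neumann series bounds the norm of this inverse by $2$. Hence
\begin{equation}\label{e:Gii}
|G_{ii}(H_t+Y;z)|\le2\|B\be_i\|^2\le C\log N\qquad\text{for all $i$ and all $Y\in\cB$.}
\end{equation}
By a union bound, with high probability this holds for all $E\in\eta\Z\cap[-N,N]$. For $|E|>N$ the left side is at most one, since with high probability $\|W\|\le3$ and thus $\|H_t+Y\|\le N-1$. Now \eqref{e:log} gives $\Gamma_\eta(H_t+Y)\le C(\log N)^2$, and \eqref{e:basic} gives $\Gamma(H_t+Y)\le CN^{2\eps}(\log N)^2\le N^{3\eps}$.
\end{proof}

\section{Proof of Propositions~\ref{prop:comp}--\ref{prop:univ}}\label{sec:pf}

\subsection{Smoothed eigenvalues}

For $x=x(X)$ and every $u\in\R$ we have
\begin{equation}\label{e:count}
\sum_{l=1}^M\frac1{|x_l-u-\ii|}=\frac1N\tr\Bigl|G\Bigl(X;\frac{u+\ii}N\Bigr)\Bigr|\le\Gamma(X)\,,\qquad\text{and hence}\quad\nu(x)\le2\Gamma(X)\,.
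\end{equation}
Given $\delta\in[1/N,1]$, we count the $x_l$ above $u$ smoothly by
\[
\cN(X,u)=\sum_{l=1}^M\Bigl(\frac12+\frac1\pi\arctan\frac{x_l-u}\delta\Bigr)=M+\frac1\pi\im\tr\log(X-z)\,,\qquad z=\frac{u+\ii\delta}N\,,
\]
where the logarithm is the principal one and the trace is over $\be^\perp$. This function is smooth in $(X,u)$. As a function of $u$, it decreases from $M$ to $0$ with strictly negative derivative. Therefore the equation
\begin{equation}\label{e:ydef}
\cN(X,y_k(X))=k-\tfrac12\qquad(1\le k\le M)
\end{equation}
defines a smooth map $y:\cM\to\R^M$.

\begin{lemma}\label{lem:smooth}
There is an absolute constant $C_0$ such that $\cD y_k(X)\le CN^{C_0}$ for all $X$ and $k$. If $2\delta\Gamma(X)\le1$, then moreover
\[
|y_k(X)-x_k(X)|\le2\delta\Gamma(X)\,,\qquad\cD y_k(X)\le C\delta^{-C_0}\,.
\]
\end{lemma}

\begin{proof}
The $l$-th term of $\cN$ differs from $\mathbf 1(x_l>u)$ by at most $\delta/(\pi|x_l-u|)$. Thus, for $r>0$,
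\begin{align*}
\cN(X,x_k+r)&\le k-1+\frac\delta\pi\sum_{l\ge k}\frac1{|x_l-x_k-r|}\,,\\
\cN(X,x_k-r)&\ge k-\frac\delta\pi\sum_{l\le k}\frac1{|x_l-x_k+r|}\,.
\end{align*}
If both sums are at most $1/\delta$, then $|y_k-x_k|\le r$ by monotonicity. Every denominator is at least $r$, so $r=N$ always works. If $r\le1$, each sum is at most $2\Gamma/r$, by \eqref{e:count} and the inequality $|v-\ii|\le2|v|/r$ for real $|v|\ge r$. So $r=2\delta\Gamma$ works when $2\delta\Gamma\le1$.

For the derivatives, put $K=1/\delta$ if $2\delta\Gamma\le1$, and $K=N$ otherwise. In both cases $\Gamma$, $1/\delta$, and $|y_k-x_k|$ are at most $K$. With $G=G(X;z)$ we have
\begin{alignat*}{2}
\partial_{ij}\cN&=\frac2\pi\im G_{ij}\,,&\qquad\partial_u\cN&=-\frac1{\pi N}\sum_{p=1}^N\im G_{pp}\,,\\
\partial_{ab}G_{ij}&=-G_{ia}G_{bj}-G_{ib}G_{aj}\,,&\qquad\partial_uG_{ij}&=\frac1N\sum_{p=1}^NG_{ip}G_{pj}\,.
\end{alignat*}
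By \eqref{e:basic}, each entry of $G$ is bounded by $\Gamma/\delta\le K^2$. Hence every derivative of $\cN$ of order one, two, or three, formed from the $\partial_{ij}$ and $\partial_u$, is $O(K^6)$. Keeping only the term $l=k$ in $\cN$, we also find
\[
-\partial_u\cN(X,y_k)\ge\frac1\pi\,\frac\delta{(x_k-y_k)^2+\delta^2}\ge\frac1{2\pi K^3}\,.
\]
Differentiating \eqref{e:ydef} gives $\partial_{ij}y_k=-\partial_{ij}\cN/\partial_u\cN$. Differentiating twice more shows that each derivative in $\cD y_k$ is a fixed polynomial in $1/\partial_u\cN$ and the derivatives of $\cN$ just bounded. Therefore $\cD y_k\le CK^{C_0}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comp}}

Take $\delta=N^{-(3n+4)\eps}$, with $\eps$ small enough that $\delta\ge1/N$, and let $F(X)=\Phi(y(X))$. Suppose first that $\Gamma(X)\le N^{3\eps}$. By Lemma~\ref{lem:smooth}, $\max_k|y_k-x_k|\le2\delta N^{3\eps}\le1$. By \eqref{e:count}, it follows that $\nu\le3\nu(x)\le6N^{3\eps}$ on the segment from $x(X)$ to $y(X)$. The mean value theorem and the chain rule now give
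\begin{equation}\label{e:F}
|\Phi(x(X))|\le CN^{3n\eps}\,,\qquad|F(X)-\Phi(x(X))|\le CN^{-\eps}\,,\qquad\cD F(X)\le CN^{3n\eps}\delta^{-3C_0}\,.
\end{equation}
For arbitrary $X$, the three left sides are at most $N^C$, by Lemma~\ref{lem:smooth} and $\nu\le N$.

By Lemma~\ref{lem:stab}, the bounds \eqref{e:F} therefore hold in expectation at $X=H_t$, uniformly in $t\in[0,T]$, and with $\cD^*$ in place of $\cD$. The first bound at $t=0$ is the second claim of the proposition. The other two, together with Proposition~\ref{prop:flow}, yield
\[
|\E\,\Phi(x(H_T))-\E\,\Phi(x(H))|\le CN^{-\eps}+CN^{-\alpha/2+(3n+1)\eps}\,\delta^{-3C_0}\,.
\]
The right side is $O(N^{-\eps})$ as soon as $\bigl(3n+2+3C_0(3n+4)\bigr)\eps\le\alpha/2$. \qed

\subsection{Proof of Proposition~\ref{prop:univ}}

The observables are $O(N^n)$, so graphs outside $\Omega$ contribute $o(1)$. It thus suffices to prove \eqref{e:u1} and \eqref{e:u2} conditionally on the graph, along an arbitrary sequence of graphs in $\Omega$, indices $i$, and energies $E_0$. Uniformity follows because the sequence is arbitrary.

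Put $V=\sqrt{1-T}\,H$, so that $H_T=V+\sqrt T\,W$ and $\|V\|\le d/q\le N$. By \eqref{e:ll},
\begin{equation}\label{e:sV}
s(V;z)=m(z)+o(1)\qquad\text{uniformly in }\im z\ge\ell\,.
\end{equation}
In particular, \eqref{e:reg} holds whenever $E_0$ stays in a compact subset of $(-2,2)$.

It remains to compare $\hat\varrho$ with $\varrho$. Let $\re z$ lie in a fixed compact subset of $(-2,2)$, let $0<\im z\le1$, and put $w=z+\tau\hat m(z)$. By \eqref{e:fc} we have $\im w>\tau\im s(V;w)$, that is,
\begin{equation}\label{e:sub}
\frac1M\sum_{k=1}^M\frac1{|\lambda_k(V)-w|^2}<\frac1\tau\,.
\end{equation}
By Cauchy--Schwarz, $|w-z|=\tau|s(V;w)|\le\sqrt\tau$. Moreover $\im w\ge\ell$, since otherwise the left side of \eqref{e:sub} would be at least $\ell^{-1}\im s(V;\re w+\ii\ell)\ge c/\ell>1/\tau$. So \eqref{e:sV} applies at $w$, and
\[
\hat m(z)=s(V;w)=m(w)+o(1)=m(z)+o(1)
\]
uniformly in $z$. Letting $\im z\downarrow0$, we see that $\hat\varrho\to\varrho$ locally uniformly on $(-2,2)$. Both are probability densities, so the convergence also holds in $L^1(\R)$. Consequently $\hat\gamma_i=\gamma_i+o(1)$, and
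\[
\frac{N\varrho(\gamma_i)}{M\hat\varrho(\hat\gamma_i)}\longrightarrow1\,,\qquad
\frac{N\varrho(E)}{M\hat\varrho(E_0)}\longrightarrow1\quad\text{for }|E_0-E|\le b\,.
\]
Now \eqref{e:u1} follows from Theorem~\ref{thm:LY}(i) and \eqref{e:dil}. Likewise, \eqref{e:u2} follows from Theorem~\ref{thm:LY}(ii), applied to $\phi$ and to the function $\psi$ of \eqref{e:dil}. \qed

\end{document}
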